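\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}

\title[Degenerations of algebras and stable maps]{Degenerations of Artin algebras and fibers of stable maps: a short proof}
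\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koncki and Rim\'anyi ordered finite-dimensional complex algebras by adjacency of the fibers of stable maps. They proved that in each fixed rank this stable hierarchy is the degeneration order of the Hilbert scheme of points. We deduce their theorem directly from the definition of stability: a flat deformation of a fiber gives a one-parameter unfolding, and trivializing the unfolding turns the deformation into a curve of fibers. No transversality theorem or dimension count is needed.

We also give a direct proof of their other main theorem, which detects the hierarchy in the Mather range by Thom polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be complex Artin algebras of the same rank $n$. There are two geometric ways to say that $A$ is a limit of $B$. In algebraic geometry one asks that subschemes isomorphic to $\Spec A$ be limits, in the Hilbert scheme, of subschemes isomorphic to $\Spec B$. In singularity theory one asks that fibers of a stable map isomorphic to $\Spec A$ be limits of fibers isomorphic to $\Spec B$.

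The second relation makes sense for algebras of any ranks. It is the \emph{stable hierarchy} of Koncki and Rim\'anyi \cite{KR}, who proved two main theorems about it. The comparison theorem \cite[Thm.~9.1, Cor.~9.2]{KR} says that in fixed rank the two relations agree. The Thom polynomial criterion \cite[Thm.~7.1]{KR} detects the hierarchy in the Mather range. The purpose of this paper is a short proof of the comparison theorem in its full generality, see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

The difficulty is to show that a degeneration in the Hilbert scheme is visible among the fibers of one given stable map $f$. The key idea is to let the map move with the subscheme. If $Z_t$ is a flat family and $Z_0=f^{-1}(0)$, then on the total space of the family $f$ is divisible by $t$, say $f=th$. The perturbed map $f-th$ contracts $Z_t$ to a point. By stability it differs from $f$ only by coordinate changes, so a nearby fiber of $f$ contains a copy of $Z_t$. That fiber has rank at most $n$, so it equals this copy.

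The Thom polynomial criterion already has a brief proof in \cite{KR}, which quotes a positivity theorem of Feh\'er and Patakfalvi \cite{FP}. In Section~\ref{sec:Mather} we keep the outline of that proof and replace the quoted theorem by the fact that a cone has positive degree.

\medskip
The only earlier proof of the comparison theorem known to us is the one in \cite{KR}, which builds on work of Gaffney \cite{Gaf} and Ohmoto \cite{Ohm}. Our ingredients are older. That a stable germ contains all perturbations of its fiber is a principle of Mather \cite{Mat} and Martinet \cite{Mar}, usually phrased as contact versality. Deformations of the local algebra were used to study nearby fibers of stable germs by Damon and Galligo \cite{DG}. The passage between abstract and embedded deformations in Section~\ref{sec:def} is standard, see \cite[Lem.~4.1]{CEVV}, \cite[Thm.~1.1]{BJ} and \cite[Sect.~10]{KR}. Our contribution is to combine these ideas into a proof of the theorem. We prove what we need of them.

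\medskip
\noindent\emph{What is avoided.} For a stable map $f:X\to Y$, the argument of \cite{KR} intersects the regular embedding $\Hilb_n(X)\to\Hilb_n(X\times Y)$ with the product of $Y$ and the closure of a stratum. It must then show that the open stratum gives a dense part of the intersection. This takes Gaffney's transversality characterization of stable maps, an invariant stratification of the boundary, and a dimension count. It also takes the representability, smoothness and frontier property of the strata, which are proved in an appendix. We use none of these. The frontier property and the independence of the ambient variety come out of the proof.

\medskip
We work over $\CC$. Algebras are commutative, associative, unital and finite-dimensional, and the \emph{rank} is the dimension as a vector space. Points are closed points, and fibers carry their scheme structure. The symbol $\Delta$ denotes a disc around $0\in\CC$ with coordinate $t$, which we shrink freely.

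\section{Singularity loci and Hilbert schemes}

This section fixes the definitions. For finite maps of complex spaces see \cite[Ch.~I.1]{GLS07}, and for stable germs see \cite{MNB}.

\subsection{Fibers of finite maps}
Let $p:W\to T$ be a finite morphism of schemes of finite type, or a finite (in particular proper) holomorphic map of complex spaces. The algebra of $p^{-1}(y)$ is the fiber at $y$ of the coherent sheaf $p_*\OO_W$. We use two consequences of Nakayama's lemma.
\begin{itemize}
\item[(F1)] The points whose fiber has rank at least $n$ form a closed algebraic, respectively analytic, subset of $T$. In particular, the rank is upper semicontinuous.
\item[(F2)] If $T$ is reduced and the rank is constant, then $p_*\OO_W$ is locally free, that is, $p$ is flat.
\end{itemize}

\begin{df}
For an algebra $A$ put
$$\Sigma_A(p)=\{y\in T\mid p^{-1}(y)\simeq\Spec A\}.$$
If $p$ is the universal family over the Hilbert scheme $\Hilb_n(X)$ of a smooth variety $X$, we denote this set by $\Hilb_A(X)$.
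\end{df}

We identify a multisingularity with the product of its local algebras. Thus, for a finite map $f$ of smooth varieties, $\Sigma_A(f)$ is the target multisingularity locus of \cite{KR}.

The only property of the Hilbert scheme we need is its universal property, in the analytic form: a closed subspace $\ZZ\subset X\times\Delta$, finite and flat of degree $n$ over $\Delta$, gives a holomorphic map $\Delta\to\Hilb_n(X)$ sending $t$ to the fiber $Z_t$. (The complex space underlying $\Hilb_n(X)$ is the Douady space, cf.~\cite[Sect.~2.2.1]{GLS18}.)

\subsection{Stable maps}
\begin{df}
Let $X$ be a complex manifold and $S\subset X$ a finite set. A germ $f:(X,S)\to(\CC^N,0)$ is \emph{stable} if each of its unfoldings is trivial \cite[Def.~3.4]{MNB}. A \emph{stable map} is a finite morphism of smooth varieties whose germ along each fiber is stable.
\end{df}

For unfoldings with one parameter, triviality means the following. Let $f_t(x)$ be holomorphic in $(x,t)$ near $S\times\{0\}$, with $f_0=f$. Then there are holomorphic families of local biholomorphisms, $\varphi_t$ on a neighborhood of $S$ and $\psi_t$ on a neighborhood of $0$, such that
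\begin{equation}\label{eq:stable}
f\circ\varphi_t=\psi_t\circ f_t,\qquad \varphi_0=\id,\qquad \psi_0=\id.
\end{equation}
For $t\neq0$ they may move $S$ and $0$.

\subsection{The partial orders}\label{sec:orders}
An algebra $A$ \emph{occurs for} $l$ if $\Spec A$ is the fiber of a stable germ with $N-\dim X=l$. Such a germ of the smallest dimension is the \emph{prototype} $\theta_A^l$. Every algebra occurs for all large $l$. Indeed, embed $\Spec A$ in some $\CC^m$. Any list of $m+l$ generators of its ideal defines a finite germ with fiber $\Spec A$. A finite germ has a stable unfolding \cite[Ch.~7]{MNB}, and unfolding does not change the fiber.

\begin{df}[{\cite[Def.~6.2, 6.9, 8.5]{KR}}]
Let $A$ and $B$ be algebras.
\begin{enumerate}
\item We write $A\le_l B$ if both occur for $l$ and $0\in\overline{\Sigma_B(\theta_A^l)}$.
\item We write $A\le_\infty B$ if $A\le_l B$ for some $l\ge1$.
\item For $A$ and $B$ of equal rank, we write $A\le_{\Hilb}B$ if $\varnothing\neq\Hilb_A(X)\subset\overline{\Hilb_B(X)}$ for some smooth variety $X$.
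\end{enumerate}
\end{df}

By Mather's classification \cite{Mat}, the prototype in (1) can be replaced by any stable germ with the same fiber and the same $l$. We do not use this. For equal ranks it follows from Proposition~\ref{pro:stable}.

\section{Deformations of algebras}\label{sec:def}

We compare both orders with the following classical relation, which involves no ambient space. In this section $A$ and $B$ have rank $n$.

\begin{df}\label{df:deg}
The algebra $B$ \emph{degenerates to} $A$ if there is a finite flat holomorphic map $\ZZ\to\Delta$ with fibers $Z_0\simeq\Spec A$ and $Z_t\simeq\Spec B$ for $t\neq0$.
\end{df}

\begin{lemma}\label{lem:curve}
Let $p:W\to T$ be a finite map, algebraic or holomorphic. If there is a point $y\in\Sigma_A(p)\cap\overline{\Sigma_B(p)}$, then $B$ degenerates to $A$.
\end{lemma}

\begin{proof}
By (F1), the locus where the rank equals $n$ is locally closed. It contains $y$ and $\Sigma_B(p)$, so we may replace $T$ by this locus with its reduced structure. By (F2), after shrinking $T$ around $y$, the sheaf $p_*\OO_W$ has a basis. The multiplication table in this basis is a morphism
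$$\mu:T\to\Hom(\CC^n\otimes\CC^n,\CC^n).$$
The tables of algebras isomorphic to $B$ form one $\GL_n$-orbit, which is Zariski locally closed. Its preimage $\Sigma_B(p)$ is therefore a difference of two closed subvarieties of $T$. By the curve selection lemma there is a holomorphic map $\gamma:\Delta\to T$ with $\gamma(0)=y$ and $\gamma(t)\in\Sigma_B(p)$ for $t\neq0$. The pullback of $p$ along $\gamma$ is the required family.
\end{proof}

The proof shows that in the algebraic case the sets $\Sigma_B(p)$ are locally closed. Hence their Zariski and Euclidean closures agree.

\begin{lemma}\label{lem:embed}
Let $\ZZ\to\Delta$ be a finite holomorphic map and $X$ a complex manifold. After shrinking $\Delta$, any embedding $Z_0\subset X$ extends to a closed embedding $\ZZ\subset X\times\Delta$ over $\Delta$.
\end{lemma}

\begin{proof}
Let $z\in Z_0$. Take local coordinates on $X$ centered at $z$, and lift their images in $\OO_{Z_0,z}=\OO_{\ZZ,z}/(t)$ to $\OO_{\ZZ,z}$. The lifts and $t$ generate the maximal ideal of $\OO_{\ZZ,z}$, so they embed a neighborhood of $z$ in $\ZZ$ into $X\times\Delta$. Choose these finitely many neighborhoods disjoint and with disjoint images. Since $\ZZ\to\Delta$ is proper, they cover $\ZZ$ once $\Delta$ is small, and the resulting embedding is closed.
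\end{proof}

\begin{cor}\label{cor:Hilb}
Let $X$ be a smooth variety and $Z\in\Hilb_A(X)$. Then
$$Z\in\overline{\Hilb_B(X)}\iff B\text{ degenerates to }A.$$
\end{cor}

\begin{proof}
For $\Rightarrow$, apply Lemma~\ref{lem:curve} to the universal family. For $\Leftarrow$, take a family $\ZZ$ as in Definition~\ref{df:deg} and identify $Z_0$ with $Z$. Lemma~\ref{lem:embed} turns $\ZZ$ into a holomorphic map $\Delta\to\Hilb_n(X)$, which sends $0$ to $Z$ and all other points into $\Hilb_B(X)$.
\end{proof}

\section{Comparison of the orders}

\subsection{The comparison theorem}

\begin{thm}[{\cite[Thm.~9.1]{KR}}]\label{thm:main}
Suppose that the algebras $A$ and $B$ both have rank $n$, and that $f:X\to Y$ is a stable map with $\Sigma_A(f)\neq\varnothing$. Then
$$\Sigma_A(f)\subset\overline{\Sigma_B(f)}\iff\Hilb_A(X)\subset\overline{\Hilb_B(X)}.$$
\end{thm}

The theorem follows from Corollary~\ref{cor:Hilb} and its analogue for stable germs.

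\begin{pro}\label{pro:stable}
Let $A$ and $B$ have rank $n$. Let $f:X\to Y$ be a finite holomorphic map of complex manifolds and $y\in\Sigma_A(f)$. If the germ of $f$ along $f^{-1}(y)$ is stable, then
$$y\in\overline{\Sigma_B(f)}\iff B\text{ degenerates to }A.$$
\end{pro}

\begin{proof}
The implication $\Rightarrow$ is Lemma~\ref{lem:curve}. For the converse, take a family $\ZZ$ as in Definition~\ref{df:deg}. By Lemma~\ref{lem:embed} we may assume that $\ZZ\subset X\times\Delta$ and $Z_0=f^{-1}(y)$. Let $S$ be the support of $Z_0$. By properness, $Z_t$ lies in any given neighborhood of $S$ when $t$ is small. Choose coordinates identifying $(Y,y)$ with $(\CC^N,0)$.

The components of $f$ vanish on $Z_0$, whose ideal in $\OO_{X\times\Delta}$ is $I_\ZZ+(t)$. So there is a $\CC^N$-valued holomorphic function $h$ near $S\times\{0\}$ such that the components of
$$f_t(x)=f(x)-t\,h(x,t)$$
lie in $I_\ZZ$. Thus $Z_t\subset f_t^{-1}(0)$ as schemes. Stability gives $\varphi_t$ and $\psi_t$ satisfying \eqref{eq:stable}. Putting $y_t=\psi_t(0)$, we get for small $t$ an inclusion of schemes
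$$\varphi_t(Z_t)\subset f^{-1}(y_t).$$
The left side has rank $n$. The right side has rank at most $n$ by (F1), because $y_t\to y$ as $t\to0$. Hence the two sides are equal. For small $t\neq0$ we obtain $f^{-1}(y_t)\simeq Z_t\simeq\Spec B$, so $y$ is a limit of points of $\Sigma_B(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Sigma_A(f)$ is nonempty, and the fiber over any of its points belongs to $\Hilb_A(X)$. So the left sides of both inclusions are nonempty. By Proposition~\ref{pro:stable} and Corollary~\ref{cor:Hilb}, each inclusion holds exactly when $B$ degenerates to $A$.
\end{proof}

\begin{ex}
Take the Whitney umbrella $f(a,b)=(a^2,ab,b)$ and the family $Z_t=\{a^2-ta=b=0\}$, which degenerates $\CC\times\CC$ to $\CC[a]/(a^2)$. We can choose
$$f_t=(a^2-ta,ab,b),\quad \varphi_t(a,b)=(a-\tfrac t2,b),\quad \psi_t(u,v,w)=(u+\tfrac{t^2}4,v-\tfrac t2w,w).$$
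The point $y_t=(t^2/4,0,0)$ runs along the double line.
\end{ex}

\subsection{Consequences}

\begin{cor}[{cf.~\cite[Cor.~9.2]{KR}}]\label{cor:main}
For algebras $A$ and $B$ of equal rank,
$$A\le_\infty B\iff A\le_{\Hilb}B\iff B\text{ degenerates to }A.$$
These conditions are also equivalent to $A\le_lB$, for each $l$ for which $A$ and $B$ occur.
\end{cor}

\begin{proof}
The scheme $\Spec A$ embeds in an affine space, so Corollary~\ref{cor:Hilb} gives the second equivalence. If both algebras occur for $l$, apply Proposition~\ref{pro:stable} to a finite representative of $\theta_A^l$. It shows that $A\le_lB$ if and only if $B$ degenerates to $A$. Such an $l$ exists by Section~\ref{sec:orders}, which gives the first equivalence.
\end{proof}

\begin{rem}
The right side of Corollary~\ref{cor:Hilb} involves neither $Z$ nor $X$. So the strata $\Hilb_A(X)$ satisfy the frontier condition, and their adjacencies do not depend on $X$. This recovers \cite[Pro.~8.3, 8.4]{KR}.
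\end{rem}

\section{Thom polynomials and the Mather range}\label{sec:Mather}

This section is independent of the previous two. Fix $l\ge1$. An algebra $A$ is a \emph{Mather algebra} if the source of $\theta_A^l$ has dimension at most $6l+8$ for $l\le3$, or at most $6l+7$ for $l\ge4$.

\subsection{Positive actions and Thom polynomials}
The statement of the criterion refers to two objects from the literature. We quote their existence, as is done in \cite{KR}.

The first is a \emph{positive action}. The prototype of a Mather algebra can be written as a polynomial map $\theta:\bigsqcup V_i\to W$ that is equivariant for linear $\CC^*$-actions with positive weights on the vector spaces $V_i$ and $W$ \cite[Thm.~7.6, 3.3]{MNB}. Such a map is finite and stable. Indeed, both properties hold for a small representative of the germ, and the action contracts everything to the origins.

The second is the \emph{Thom polynomial} of Kazarian and Ohmoto, see \cite{Kaz} and \cite[Thm.~4.17]{Ohm}. For an algebra $B$ that occurs for $l$, there is a polynomial $\Th_B$ in the classes $f_*c_\lambda(f^*TY-TX)$ such that, for every stable map $f:X\to Y$ with $\dim Y-\dim X=l$,
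\begin{equation}\label{eq:Thom}
\Th_B(f)=a_B\cdot\big[\overline{\Sigma_B(f)}\big]\in\coh^\bullet(Y;\QQ).
\end{equation}
Here $c_\lambda$ runs over monomials in Chern classes, and $a_B$ is the product of the factorials of the multiplicities of the local factors of $B$.

The equivariant value $\Th_B(\theta)$ is obtained by evaluating on the maps that $\theta$ induces between the associated vector bundles over $\mathbb{P}^k$, for large $k$. These maps are locally $\theta\times\id$, hence stable. So \eqref{eq:Thom} holds for $\theta$ in $\coh^\bullet_{\CC^*}(W;\QQ)=\QQ[u]$, where $u$ is the Euler class of the representation of weight one.

\subsection{The criterion}

\begin{thm}[{\cite[Thm.~7.1]{KR}}]
Let $A$ and $B$ occur for $l$, with $A$ a Mather algebra. Fix any positive action stabilizing $\theta=\theta_A^l$. Then
$$A\le_lB\iff\Sigma_B(\theta)\neq\varnothing\iff\Th_B(\theta)\neq0\text{ in }\QQ[u].$$
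\end{thm}

\begin{proof}
If $\Sigma_B(\theta)$ is empty, all three conditions fail. Suppose it is not. It is invariant and the weights are positive, so its closure contains $0$. This means that $A\le_lB$.

By \eqref{eq:Thom}, it remains to show that each irreducible component $C$ of the closure has as its class a positive multiple of $u^c$, where $c$ is the codimension of $C$. Choose coordinates on $W$ with weights $w_1,\dots,w_N$, and let
$$\rho:\CC^N\to W,\qquad \rho(z_1,\dots,z_N)=(z_1^{w_1},\dots,z_N^{w_N}).$$
This map is finite, flat and surjective. It is equivariant for the scalar action on $\CC^N$, and $\rho^*$ is the identity of $\QQ[u]$. The scheme $\rho^{-1}(C)$ is thus a nonempty cone of pure codimension $c$, and
$$[C]=\rho^*[C]=[\rho^{-1}(C)]=d\cdot u^c,$$
where $d>0$ is the degree of this cone.
\end{proof}

\end{document}
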